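\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\FH}{\widehat{\mathcal{LH}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[The full Hecke quotient of the loop braid group]{A basis and Schur--Weyl duality for the full Hecke quotient of the loop braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

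\begin{document}

\begin{abstract}
The loop Hecke algebra is obtained from the loop braid group by imposing the Hecke relation, with parameter $t$, and two mixed quadratic relations. Janssens, Lacabanne, Schelstraete and Vaz determined it for $t\neq\pm1$. We extend their theorem to the algebra defined by the Hecke relation alone. Over any field, and on $n\geq2$ strands, this algebra is finite dimensional exactly when $n\geq4$ and $t\neq0,1$. Its dimension is then $2\binom{2n}{n}-4$, apart from an explicit jump at $t=-1$. For $t\neq0,\pm1$ we also obtain a parameter independent presentation, a basis, a Schur--Weyl duality involving both halves of $\mathfrak{gl}_{1|1}$ and, in characteristic not two, a classification of all representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Imposing one quadratic relation on the generators of the braid group produces a finite dimensional algebra, the Hecke algebra. This paper determines what the same relation does to the \emph{loop braid group} $\LB_n$, the motion group of an oriented $n$-component unlink in $\mathbb{R}^3$ (see \cite{Dam} for a survey). By \cite{FRR}, this group has generators $\sigma_i,\rho_i$ for $1\leq i<n$ and relations
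\begin{equation}\label{eq:LB}
\begin{gathered}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\rho_i\rho_{i+1}\rho_i=\rho_{i+1}\rho_i\rho_{i+1},\qquad \rho_i^2=1,\\
\rho_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\rho_{i+1},\qquad
\sigma_i\rho_{i+1}\rho_i=\rho_{i+1}\rho_i\sigma_{i+1},\\
\sigma_i\sigma_j=\sigma_j\sigma_i,\qquad \rho_i\rho_j=\rho_j\rho_i,\qquad
\sigma_i\rho_j=\rho_j\sigma_i\qquad(|i-j|>1).
\end{gathered}
\end{equation}

The problem of finding finite dimensional quotients of its group algebra was taken up by K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW}. Damiani, Martin and Rowell \cite{DMR} considered the Hecke relation
\begin{equation}\label{eq:Hecke}
(\sigma_i-1)(\sigma_i+t)=0.
\end{equation}
They remark in their introduction that it does not suffice to give a finite dimensional algebra. They therefore add two \emph{mixed relations}, which hold in Vershinin's extension \cite{Ver} of the Burau representation:
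\begin{equation}\label{eq:mixed}
(\rho_i-1)(\sigma_i+t)=0,\qquad(\sigma_i-1)(\rho_i+1)=0.
\end{equation}
The result is the \emph{loop Hecke algebra} $\LH_n$. Its dimension was conjectured in \cite{DMR} and established in \cite[Corollary 7.3]{JLSV}.

\begin{thm}[Janssens--Lacabanne--Schelstraete--Vaz]\label{thm:JLSV}
Over a field, $\dim\LH_n=\frac12\binom{2n}{n}$ if $t\neq\pm1$.
\end{thm}

Their proof rests on a presentation by idempotents which does not involve $t$, on rewriting theory and on a count of Dyck paths. For $t=q^{-2}$ they also identify $\LH_n$, over $\mathbb{Q}(q)$, with the centralizer of $U_q^{\leq0}(\mathfrak{gl}_{1|1})$ on tensor space \cite[Theorem 5.7]{JLSV}.

Our first goal is to dispense with the hypothesis \eqref{eq:mixed}, and to allow every value of $t$. For $t\neq0,1$ it turns out that the Hecke relation fails to give a finite dimensional algebra only on two and three strands. Our second goal is to describe the representations of $\LB_n$ which satisfy \eqref{eq:Hecke}. Earlier classifications concern small representations of $\LB_3$ \cite{BCH} and charge conserving local representations \cite{MRT}. We assume nothing on the dimension or on locality.

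The proofs are by hand and do not use the results of \cite{JLSV}, which we recover in Corollary~\ref{main:LH}.

\subsection{The dimension of the full loop Hecke algebra}

\begin{defn}
Let $R$ be a commutative ring and $t\in R$. The \emph{full loop Hecke algebra} $\FH_n(R,t)$ is the $R$-algebra with generators $\sigma_i,\rho_i$ and relations \eqref{eq:LB} and \eqref{eq:Hecke}. Its quotient by \eqref{eq:mixed} is $\LH_n(R,t)$.
\end{defn}

If $t$ is invertible then so is $\sigma_i$, and $\FH_n(R,t)$ is the quotient of $R[\LB_n]$ by \eqref{eq:Hecke}. We assume $n\geq2$ throughout.

\begin{mainthm}\label{main:dim}
For every field $\Bbbk$ and every $t\in\Bbbk$,
\[
\dim\FH_n(\Bbbk,t)=
\begin{cases}
2\binom{2n}{n}-4&\text{if $n\geq4$ and $t\notin\{0,1,-1\}$},\\[2pt]
\binom{2n}{n}+\binom{2n-2}{n-1}+4^{n-1}-4&\text{if $n\geq4$ and $t=-1\neq1$},\\[2pt]
\infty&\text{if $n\leq3$ or $t\in\{0,1\}$}.
\end{cases}
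\]
\end{mainthm}

For $n=4$ the two finite values are $136$ and $150$.

\subsection{A presentation by idempotents and a basis}

Write $[n]=\{1,\dots,n\}$, and let $s_{ij}\in\Sym_n$ be the transposition of $i$ and $j$. In a ring containing an image of $\Sym_n$, a family $(a_{ij})_{i\neq j}$ is \emph{equivariant} if $ga_{ij}g^{-1}=a_{g(i)g(j)}$ for all $g\in\Sym_n$. Any identity between such elements remains true after relabelling the indices. In relations, different letters stand for different indices, and $[x,y]=xy-yx$.

\begin{defn}
Let $K$ be a commutative ring and $\theta\in K$. The $K$-algebra $\cD_n(K,\theta)$ is generated by $\Sym_n$ and an equivariant family $(D_{ij})$, subject to
\begin{gather}
D_{ij}^2=D_{ij},\qquad D_{ij}+D_{ji}=1-s_{ij},\label{eq:D1}\\
[D_{ij},D_{kl}]=0,\qquad[D_{ik},D_{jk}]=0,\label{eq:D2}\\
[D_{ij},(D_{ik}-D_{jk})^2]=0,\qquad\theta\,[D_{ij},D_{ik}D_{jk}]=0.\label{eq:D3}
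\end{gather}
We call $\cD_n=\cD_n(\bZ,1)$ the \emph{integral form}. For invertible $\theta$ we have $\cD_n(K,\theta)=\cD_n\otimes K$.
\end{defn}

The idea of passing to idempotent generators comes from \cite{JLSV}, whose $D_i$ and $U_i$ are the images of $D_{i,i+1}$ and $1-D_{i+1,i}$. The relations \eqref{eq:D1} also occur in the Hecke--Hopf algebra of Berenstein and Kazhdan \cite{BK}.

\begin{mainthm}\label{main:pres}
Let $n\geq4$, and suppose that $t(1-t)$ is invertible in $R$.
\begin{enumerate}
\item If $1+t$ is invertible, then $\FH_n(R,t)\cong\cD_n\otimes R[\eta]/(\eta^2-1)$ via
\[
\sigma_i\mapsto\bigl(1-(1-t)D_{i,i+1}\bigr)s_{i,i+1},\qquad\rho_i\mapsto\eta\,s_{i,i+1}.
\]
\item If $2$ is invertible, put $K=R[\lambda]/((\lambda-1)(\lambda+t))$. Then $\FH_n(R,t)\cong\cD_n(K,1+t\lambda^{-2})$ via
\[
\sigma_i\mapsto\bigl(\lambda-(1-t)D_{i,i+1}\bigr)s_{i,i+1},\qquad\rho_i\mapsto s_{i,i+1}.
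\]
\end{enumerate}
\end{mainthm}

The heart of the proof is that $\sigma_1\rho_1+\rho_1\sigma_1-(1-t)\rho_1$ becomes central, with square $(1+t)^2$, once there are four strands. This is shown in Sections~\ref{sec:three} and~\ref{sec:four}. In Section~\ref{sec:basis} we split the regular representation of $\cD_n(K,\theta)$ by explicit idempotents. This gives a basis of $\cD_n$, and the following count.

\begin{mainthm}[Theorem~\ref{thm:basis}]\label{main:basis}
Put $r_n=4^{n-1}+\binom{2n-2}{n-1}-\binom{2n}{n}$. As a $K$-module,
\[
\cD_n(K,\theta)\cong K^{\binom{2n}{n}-2}\oplus(K/\theta K)^{r_n}.
\]
\end{mainthm}

Theorems~\ref{main:dim} and~\ref{main:pres} are then proved in Section~\ref{sec:pres}.

\subsection{On Schur--Weyl duality and representations}\label{subsec:introSW}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra on $x_1,\dots,x_n$ over $K$, with $\Sym_n$ permuting the variables. We write $x_i$ also for left multiplication by $x_i$, and $\partial_i$ for the odd derivation with $\partial_i(x_j)=\delta_{ij}$. The operators
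\[
F=x_1+\dots+x_n,\qquad E=\partial_1+\dots+\partial_n,
\]
together with the grading, give the action of $\mathfrak{gl}_{1|1}$ on the $n$th tensor power of its vector representation. Let $\End_F(\Lambda)$ and $\End_E(\Lambda)$ be the algebras of degree preserving linear maps which commute with $F$ and with $E$ respectively. They are the centralizers of the two halves of $\mathfrak{gl}_{1|1}$.

\begin{mainthm}\label{main:SW}
For every commutative ring $K$, the assignment
\[
D_{ij}\mapsto\bigl(x_i(\partial_i-\partial_j),\,(x_i-x_j)\partial_i\bigr)
\]
defines an isomorphism
\[
\cD_n\otimes K\cong\bigl\{(\phi,\phi')\in\End_F(\Lambda)\times\End_E(\Lambda)\ \big|\ \phi=\phi'\text{ on }\Lambda^0\oplus\Lambda^n\bigr\}.
\]
\end{mainthm}

The formulas $\sigma_i=(1-(1-t)x_i(\partial_i-\partial_{i+1}))s_{i,i+1}$ and $\rho_i=s_{i,i+1}$ make $V=\Lambda^1$ the Burau representation, and $\Lambda^k$ its $k$th exterior power. The whole of $\Lambda$ is the Burau--Rittenberg representation of \cite{DMR}. For the braid group this fermionic description is classical \cite{KS}.

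\begin{maincor}\label{main:LH}
Let $R$ be any commutative ring in which $1-t^2$ is invertible. Then the Burau--Rittenberg representation is an isomorphism $\LH_n(R,t)\cong\End_F(\Lambda)$, and this algebra is free of rank $\frac12\binom{2n}{n}$.
\end{maincor}

This contains Theorem~\ref{thm:JLSV}. It also extends the duality of \cite{JLSV} from $\mathbb{Q}(q)$ to all such rings. Indeed, the quantum generator $F$ acts there as $\sum_iq^{1-i}x_i$, which becomes our $F$ after rescaling the variables.

Let $\overline V=V/\langle x_1+\dots+x_n\rangle$ be the reduced Burau representation. When $t$ is invertible, $\FH_n$ has two commuting involutions: one fixes $\sigma_i$ and sends $\rho_i$ to $-\rho_i$, and the other fixes $\rho_i$ and sends $\sigma_i$ to $-t\rho_i\sigma_i^{-1}\rho_i$ (this is immediate from Lemma~\ref{lem:pure}). Every representation thus has four \emph{twists}.

\begin{mainthm}\label{main:rep}
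Let $n\geq4$, let $\Bbbk$ be a field of characteristic not two, and let $t\in\Bbbk\setminus\{0,\pm1\}$. Every representation of $\LB_n$ over $\Bbbk$ which satisfies \eqref{eq:Hecke} is a direct sum of twists of
\[
\textstyle\bigwedge^kV\quad\text{and}\quad\bigwedge^k\overline V,\qquad1\leq k\leq n-1.
\]
These $8(n-1)$ modules are pairwise non-isomorphic. The twists of the $\bigwedge^kV$ are the indecomposable projective $\FH_n$-modules, and the twists of the $\bigwedge^k\overline V$ are the simple ones.
\end{mainthm}

The last three results are proved in Section~\ref{sec:SW}.

\subsection{Further questions}

We do not classify the indecomposable modules at $t=-1$.

\begin{quest}
What is the representation type of $\FH_n(\Bbbk,-1)$ for $n\geq4$?
\end{quest}

\begin{quest}
Does a generic cubic relation on the $\sigma_i$ give a finite dimensional quotient of $\Bbbk[\LB_n]$ for large $n$?
\end{quest}

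\section{Relations on three strands}\label{sec:three}

In this section we rewrite the presentation of $\FH_n$. We then prove two lemmas on three strands, in a form that applies both to $\FH_n$ and to $\cD_n(K,\theta)$.

\subsection{The pure generators}

The relations \eqref{eq:McCool} below are those of McCool \cite{McC}.

\begin{lem}\label{lem:pure}
The algebra $\FH_n(R,t)$ is generated by $\Sym_n$ and an equivariant family $(a_{ij})$, subject to
\begin{gather}
[a_{ij},a_{kl}]=0,\qquad[a_{ik},a_{jk}]=0,\qquad[a_{ij},a_{ik}a_{jk}]=0,\label{eq:McCool}\\
a_{ij}(Z_{ij}-a_{ij})=t,\qquad\text{where }Z_{ij}:=a_{ij}+a_{ji}-(1-t)s_{ij}.\label{eq:Z}
\end{gather}
Here $\rho_i=s_{i,i+1}$ and $\sigma_i=a_{i,i+1}s_{i,i+1}$.
\end{lem}

\begin{proof}
The $\rho_i$ satisfy the Coxeter relations of $\Sym_n$. The relations $\sigma_i\rho_j=\rho_j\sigma_i$ and $\sigma_i\rho_{i+1}\rho_i=\rho_{i+1}\rho_i\sigma_{i+1}$ say exactly that the elements $a_{i,i+1}=\sigma_i\rho_i$ extend to an equivariant family. The commutation of distant $\sigma_i$ is then the first relation in \eqref{eq:McCool}.

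Put $y=a_{23}a_{13}$, so that $\sigma_2\sigma_1=y\rho_2\rho_1$. The relation $\rho_1\sigma_2\sigma_1=\sigma_2\sigma_1\rho_2$ says that $y$ commutes with $\rho_1$, which is the second relation in \eqref{eq:McCool}. The braid relation says that $y$ commutes with $\sigma_1$, which gives the third. Finally, \eqref{eq:Hecke} reads $a_{12}a_{21}=(1-t)a_{12}s_{12}+t$, which is \eqref{eq:Z}.
\end{proof}

\subsection{Quadratic systems}

\begin{defn}
A \emph{quadratic system} is a ring $B$ generated by an image of $\Sym_3$, an equivariant family $(a_{ij})$ and a central subring $B_0$, together with $Z,\Pi\in B_0$ and $z\in B_0^\times$, such that
\[
a_{ij}^2=Za_{ij}-\Pi,\qquad a_{ij}+a_{ji}=Z+zs_{ij},\qquad[a_{ik},a_{jk}]=0.
\]
\end{defn}

Fix a quadratic system. Let $C$ be the subring generated by $B_0$, $s_{12}$, $a_{12}$ and $a_{13}$. It contains the elements
\begin{gather*}
u=a_{12}-a_{21},\qquad w=a_{12}-a_{13},\qquad w'=s_{12}ws_{12}=a_{21}-a_{23},\\
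p=a_{13}-a_{23},\qquad m=a_{13}+a_{23}-Z,\qquad d=Z^2-4\Pi,\qquad\zeta=d-z^2.
\end{gather*}
Any two roots $a,b\in B$ of $X^2-ZX+\Pi$ satisfy $(a-b)^2+(a+b-Z)^2=d$. From this and by direct expansion,
\begin{gather}
u^2=\zeta,\qquad p^2+m^2=d,\qquad pm=mp=0,\label{eq:basic1}\\
w-w'=u-p,\qquad w+w'=zs_{12}-m,\label{eq:basic2}\\
a_{12}w=w(Z-a_{13}),\qquad wa_{12}=(Z-a_{13})w.\label{eq:basic3}
\end{gather}
Since $a_{23}=Z-a_{32}+zs_{23}$ and $a_{32}$ commutes with $a_{12}$, we also have
\begin{equation}\label{eq:comm}
[a_{12},a_{23}]=zws_{23}=-zs_{23}w.
\end{equation}

The ideals $BuB$ and $BwB$ coincide. Indeed, modulo $u$ the element $a_{23}=a_{32}$ commutes with $a_{12}$, so $w=0$ by \eqref{eq:comm}. Modulo $w$ the element $a_{12}=a_{13}$ commutes with $a_{23}=a_{21}$, hence with $s_{12}$, so $u=0$. We denote this ideal by $J$. All six $a_{ij}$ are congruent modulo $J$.

\begin{lem}\label{lem:normal}
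Let $c$ be a central element of $C$ with $pc=0$, and put $\omega=wc$. Then:
\begin{enumerate}
\item $B\omega=\omega B$, and $p$ annihilates this ideal on both sides;
\item $w^2c=\zeta c$ and $z(w+w')c=\zeta s_{12}c$;
\item $\zeta c$ is central in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo the annihilator of $c$ in $C$ we have $a_{13}=a_{23}$. This common element commutes with $s_{12}$, hence with $a_{12}+a_{21}$. So $[a_{12},a_{23}]+[a_{21},a_{13}]$ annihilates $c$ on both sides. By \eqref{eq:comm} and its conjugate under $s_{12}$, this means
\[
s_{23}\omega+s_{13}s_{12}\omega s_{12}=0,\qquad\omega s_{23}+s_{12}\omega s_{12}s_{13}=0.
\]
Since $s_{13}s_{12}=s_{23}s_{13}$ and $s_{12}s_{13}=s_{13}s_{23}$, we get
\begin{equation}\label{eq:omega}
s_{13}\omega=-\omega s_{12},\qquad s_{12}\omega=-\omega s_{13}.
\end{equation}
The ring $B$ is generated by $B_0$, $s_{12}$, $s_{13}$ and $a_{12}$, so \eqref{eq:basic3} and \eqref{eq:omega} give $B\omega=\omega B$. As $p\omega=\omega p=0$, this proves (1).

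Modulo $BpB$ the element $a_{ij}=:b_j$ depends only on $j$, and $b_i+b_j=Z+zs_{ij}$. Hence
\begin{equation}\label{eq:modp}
u\equiv z(s_{23}-s_{13}),\qquad w\equiv z(s_{12}-s_{13})\pmod{BpB}.
\end{equation}
By \eqref{eq:omega} we have $w'c=s_{12}\omega s_{12}=-s_{12}s_{13}\omega$, so $uc=(w-w')c=(1+s_{12}s_{13})\omega$. Using (1) and \eqref{eq:modp},
\[
\zeta c=u^2c=z(s_{23}-s_{13})(1+s_{12}s_{13})\omega=z(s_{12}-s_{13})\omega=w\omega=w^2c.
\]
It follows that $z(w+w')c=z(1-s_{12}s_{13})\omega=s_{12}\zeta c$, which proves (2).

The element $\zeta c=w\omega$ commutes with $C$ and is annihilated on both sides by $BpB$. By \eqref{eq:modp} we have $B=C+BpB$, and (3) follows.
\end{proof}

Suppose that $d$ is invertible in $B_0$, and put $h=p^2/d=1-m^2/d$. By \eqref{eq:basic1}, $h$ is an idempotent with $p(1-h)=0$ and $hm=0$.

\begin{lem}\label{lem:square}
If $d\in B_0^\times$, if $h$ is central in $C$ and if $\zeta h=0$, then $w^2=\zeta$.
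\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:normal} with $c=1-h$. It gives $w^2(1-h)=\zeta$, so that $\delta:=w^2-\zeta$ equals $hw^2$.

The element $\delta$ commutes with $s_{23}$, which anticommutes with $w$. It commutes with $a_{12}$ by \eqref{eq:basic3}. By \eqref{eq:basic2},
\[
\delta-s_{12}\delta s_{12}=h\bigl(w(w+w')-(w+w')w'\bigr)=zh(ws_{12}-s_{12}w')=0.
\]
So $\delta$ is central in $B$.

Now write $w=(a_{23}-a_{32})+s_{23}ms_{23}-m$. Both $wm=\omega m$ and $ws_{23}ms_{23}=-s_{23}wms_{23}$ lie in the ideal $B\omega$, which $h$ annihilates. Therefore $\delta=hw(a_{23}-a_{32})$, and $\delta(a_{23}-a_{32})=hw\zeta=0$. As $\delta$ is central, $\delta J=0$. But $h\in J$, so $\delta=\delta h=0$.
\end{proof}

\section{A central element on four strands}\label{sec:four}

In this section we prove the result on which the rest of the paper depends.

\begin{thm}\label{thm:central}
Let $n\geq4$, and let $t(1-t)$ be invertible in $R$. Then the elements $Z_{ij}$ of $\FH_n(R,t)$ are all equal to one central element $Z$, and $Z^2=(1+t)^2$.
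\end{thm}

Write $A=\FH_n(R,t)$ and $z=1-t$, and let $\mathfrak N$ be the ideal of $A$ generated by the differences $Z_{ik}-Z_{jk}$. We first prove the theorem in $A/\mathfrak N$, and then show that $\mathfrak N=0$.

\subsection{Two products which vanish}

The $a_{ij}$ are invertible, and \eqref{eq:Z} gives
\[
a_{ji}=ta_{ij}^{-1}+zs_{ij},\qquad Z_{ij}=Z_{ji}=a_{ij}+ta_{ij}^{-1}.
\]
So $Z_{ij}$ commutes with $s_{ij}$, $a_{ij}$, $a_{ji}$, $a_{ki}$, $a_{kj}$ and $a_{kl}$. In particular the $Z_{ij}$ commute with one another. Moreover,
\begin{equation}\label{eq:trick}
[a_{ij},x]=0\quad\Longrightarrow\quad[a_{ji},x]=z[s_{ij},x].
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ we write $y_k=a_{ik}a_{jk}$.

\begin{lem}\label{lem:products}
We have $(Z_{13}-Z_{23})^2=0$ and $(a_{31}-a_{32})(a_{41}-a_{42})=0$.
\end{lem}

\begin{proof}
For $i=1,2$, let $(b_i,v_i)$ be $(Z_{i3},Z_{i3})$ in the first case and $(a_{3i},a_{4i})$ in the second. Then $v_2$ commutes with $b_1$, $b_2$ and $a_{12}$, while $b_1$ commutes with $a_{21}$. By \eqref{eq:trick}, $v_2$ commutes with $[a_{12},b_1]=z(b_2-b_1)s_{12}$. This says that $(b_2-b_1)(v_2-v_1)=0$.
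\end{proof}

\subsection{The square of the central element}

In $\bar A=A/\mathfrak N$ all the $Z_{ij}$ have the same image $Z$, which is therefore central.

\begin{prop}\label{prop:zeta}
In $\bar A$ we have $Z^2=(1+t)^2$.
\end{prop}

\begin{proof}
The subring $B$ generated by $B_0=R[Z]$, $\Sym_3$ and $a_{12}$ is a quadratic system with $\Pi=t$. In it $\zeta=Z^2-(1+t)^2$, and we must show that $\zeta=0$.

\medskip\noindent\textbf{Step 1.}
The element $y_3-t=ma_{13}=ma_{23}$ is central in $C$ and is annihilated by $p$. By Lemma~\ref{lem:normal}(3), $\zeta y_3$ is central in $B$, so it equals its conjugate $\zeta y_1$. Now $a_{41}$ commutes with $y_1=a_{21}a_{31}$ and with the invertible element $a_{23}$. Using a relabelling of \eqref{eq:comm}, we get
\[
0=\zeta[a_{41},a_{13}]=z\zeta(a_{41}-a_{43})s_{13}.
\]
Relabelling again, $\zeta w=0$, and so $\zeta J=0$. In particular $\zeta^2=\zeta u^2=0$, and $d=z^2+\zeta$ is invertible in $B_0$.

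\medskip\noindent\textbf{Step 2.}
Since $m^2=(y_3-t)^2y_3^{-1}$, the idempotent $h$ is central in $C$. It lies in $J$, so $\zeta h=0$. Thus Lemma~\ref{lem:square} applies, and so does Lemma~\ref{lem:normal} with $c=1-h$. Put
\[
w_i^{jk}=a_{ij}-a_{ik},\qquad c_{ij}^k=(a_{ik}+a_{jk}-Z)^2/d.
\]
After relabelling, we have obtained
\begin{gather*}
(w_i^{jk})^2=\zeta,\qquad\zeta w_i^{jk}=0,\qquad\zeta c_{ij}^k=\zeta,\\
(w_i^{jk}+w_j^{ik})\,c_{ij}^k=c_{ij}^k\,(w_i^{jk}+w_j^{ik})\in\zeta\bar A.
\end{gather*}

\noindent\textbf{Step 3.}
Let $c=c_{12}^4c_{13}^4$, and note that the two factors commute. Put
\[
x=w_1^{23}=w_1^{24}-w_1^{34},\qquad x'=w_3^{14}-w_2^{14}.
\]
Then $x-x'=(w_1^{24}+w_2^{14})-(w_1^{34}+w_3^{14})$, so $(x-x')c$ and $c(x-x')$ lie in $\zeta\bar A$. As $\zeta x=\zeta x'=0$,
\[
c(x^2-x'^2)c=cx(x-x')c+c(x-x')x'c=0.
\]
On the other hand $x^2=\zeta$. Also $x'^2=2\zeta$, because $w_2^{14}w_3^{14}=w_3^{14}w_2^{14}=0$ by Lemma~\ref{lem:products}. Hence $0=c\zeta c=\zeta$.
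\end{proof}

\subsection{Proof of Theorem~\ref{thm:central}}

By Proposition~\ref{prop:zeta}, it remains to show that $Z_{13}=Z_{23}$ in $A$.

\medskip\noindent\textbf{Step 1.}
We show that $\mathfrak N$ is nilpotent. Let $\mathcal Z$ be the commutative subalgebra generated by the $Z_{ij}$, and let $\mathfrak n$ be its ideal generated by the $Z_{ik}-Z_{jk}$. By Lemma~\ref{lem:products}, $\mathfrak n$ is nilpotent. The element $a_{12}$ commutes with every $Z_{ij}$ other than the $Z_{1k}$ with $k\geq3$. For these, \eqref{eq:trick} gives
\begin{equation}\label{eq:aZ}
[a_{12},Z_{1k}]=z(Z_{2k}-Z_{1k})s_{12}.
\end{equation}
By the Leibniz rule, $[a_{12},\mathcal Z]\subseteq\mathfrak nA$. Since $\Sym_n$ normalizes $\mathfrak n$, it follows that $A\mathfrak n\subseteq\mathfrak nA$. So $\mathfrak N=\mathfrak nA$ is nilpotent. By Proposition~\ref{prop:zeta},
\begin{equation}\label{eq:nilp}
Z_{13}^2-(1+t)^2\text{ is nilpotent in }A.
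\end{equation}

\noindent\textbf{Step 2.}
From now on $B$ denotes the subalgebra of $A$ generated by $\Sym_3$ and $a_{12}$. Put
\[
\nu_1=(Z_{12}-Z_{13})s_{23},\qquad\nu_2=(Z_{23}-Z_{12})s_{13},\qquad\nu_3=(Z_{13}-Z_{23})s_{12}.
\]
Then $g\nu_ig^{-1}=\sgn(g)\nu_{g(i)}$ for $g\in\Sym_3$. By \eqref{eq:trick} we have $[a_{13},Z_{12}]=z\nu_2$ and $[a_{23},Z_{12}]=-z\nu_1$. Since $a_{13}a_{23}$ commutes with $Z_{12}$, this gives
\[
\nu_2a_{23}=a_{13}\nu_1=\nu_1a_{12}+z\nu_2s_{23}.
\]
As $a_{23}-zs_{23}=ta_{32}^{-1}$, we find $t\nu_2=\nu_1y_2$. Conjugating, $t\nu_j=\nu_iy_j$ for all $i\neq j$. In particular $\nu_1y_3=\nu_2y_3$, so $\nu_1=\nu_2$. Hence all three $\nu_i$ are equal to one element $\nu$, and $\nu(y_3-t)=0$.

We have $g\nu=\sgn(g)\nu g$ for $g\in\Sym_3$, as well as $a_{13}\nu=\nu a_{23}$ and $a_{23}\nu=\nu a_{13}$. So $B\nu=\nu B$, and the ideal $I=B(y_3-t)B$ annihilates $B\nu$ on both sides.

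\medskip\noindent\textbf{Step 3.}
Put $p=a_{13}-a_{23}$ and $\xi=(Z_{13}-Z_{23})p=\nu s_{12}p$. We claim that $\xi$ commutes with $s_{13}$. It clearly commutes with $s_{12}$ and $a_{13}$. A computation with the commuting elements $a_{13}$ and $a_{23}$ gives
\[
t\xi=tp^2y_3^{-1}(y_3-t)=\bigl(Z_{13}Z_{23}-y_3-t^2y_3^{-1}-2t\bigr)(y_3-t).
\]
By \eqref{eq:aZ}, $t[a_{12},\xi]=-z\nu Z_{23}(y_3-t)=0$. So $\xi$ commutes with $a_{12}$, and hence with $a_{21}$. Since $zs_{13}=a_{13}-ta_{31}^{-1}\equiv a_{13}-a_{21}$ modulo $I$, the claim follows. As $s_{13}\xi=-\nu s_{12}s_{23}p$, it reads
\begin{equation}\label{eq:xi}
\nu s_{12}(ps_{13}+s_{23}p)=0.
\end{equation}

\noindent\textbf{Step 4.}
Let $Q$ be the quotient of $B$ by the two-sided ideal $\{x\mid\nu x=0\}$. In $Q$ we have $p=a_{13}-ta_{13}^{-1}=2a_{13}-Z_{13}$, whence
\[
p^2=Z_{13}^2-4t,\qquad ps_{13}+s_{13}p=2z.
\]
Together with \eqref{eq:xi}, this gives $(s_{13}-s_{23})p=2z$, and so $(s_{13}-s_{23})^2p^2=4z^2$.

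The definition of the $\nu_i$ shows that $\nu(s_{12}+s_{13}+s_{23})=0$. Thus $(s_{13}+s_{23})^2=1$ in $Q$, and $(s_{13}-s_{23})^2=3$. We obtain $3(Z_{13}^2-4t)=4z^2$, that is,
\[
z^2=3\bigl(Z_{13}^2-(1+t)^2\bigr)\quad\text{in }Q.
\]
The left side is invertible, and the right side is nilpotent by \eqref{eq:nilp}. So $Q=0$, which means that $\nu=0$. Hence $Z_{13}=Z_{23}$.\qed

\section{A basis for the integral form}\label{sec:basis}

In this section $K$ and $\theta$ are arbitrary, and $\cD=\cD_n(K,\theta)$. The defining relations are preserved by
\[
\iota\colon D_{ij}\mapsto1-D_{ij},\qquad s_{ij}\mapsto-s_{ij}.
\]
For the last relation, use $(1-D_{ik})(1-D_{jk})=1-(D_{ik}-D_{jk})^2-D_{ik}D_{jk}$. We write $M^\iota$ for the twist of a module $M$ by this involution.

For $S\subseteq[n-1]$, put $S^c=[n-1]\setminus S$, and let $x_S\in\Lambda$ be the product of the $x_i$ with $i\in S$, in increasing order. Define
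\[
\widetilde P_k=\Lambda^k\oplus\Lambda^{k-2}\oplus\Lambda^{k-4}\oplus\cdots,\qquad P_k=\widetilde P_k/\theta\widetilde P_{k-2}.
\]
We will make $P_k$ a $\cD$-module and prove the following.

\begin{thm}\label{thm:basis}
There are elements $f_S\in\cD$, indexed by the nonempty subsets $S\subseteq[n-1]$, such that:
\begin{enumerate}
\item the $f_S$ and the $\iota(f_S)$ are pairwise orthogonal idempotents with sum $1$;
\item $f_Sx_S=x_S$, and $b\mapsto bx_S$ is an isomorphism $\cD f_S\to P_{|S|}$.
\end{enumerate}
Consequently $\cD\cong\bigoplus_{k=1}^{n-1}(P_k\oplus P_k^\iota)^{\oplus\binom{n-1}{k}}$ as a left module, and Theorem~\ref{main:basis} holds. If $\theta$ is invertible, the elements $gf_S$ and $g\,\iota(f_S)$ form a basis of $\cD$, where $g$ runs over representatives of the left cosets of the stabilizer of $S$ in $\Sym_n$.
\end{thm}

\subsection{Modules on the exterior algebra}

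\begin{lem}\label{lem:module}
The permutation action of $\Sym_n$ and the operators
\[
D_{ij}=(x_i+\partial_i)(\partial_i-\partial_j)=x_i(\partial_i-\partial_j)-\partial_i\partial_j
\]
make each $P_k$ a $\cD$-module. The vector $x_S$ generates $P_{|S|}$.
\end{lem}

\begin{proof}
The operators preserve each $\widetilde P_k$. Put $\gamma_i=x_i+\partial_i$ and $\partial_{ij}=\partial_i-\partial_j$. Then $\gamma_i^2=1$, $\partial_{ij}^2=0$ and $\gamma_i\partial_{ij}+\partial_{ij}\gamma_i=1$. So $D_{ij}=\gamma_i\partial_{ij}$ is idempotent, and $cD_{ij}=(1-D_{ij})c$ for $c\in\{\gamma_i,\partial_{ij}\}$. Also $D_{ij}+D_{ji}=(x_i-x_j)\partial_{ij}=1-s_{ij}$. This gives \eqref{eq:D1}.

Both $\gamma_i$ and $\partial_{ij}$ anticommute with each of $\gamma_k$, $\partial_{kl}$ and $\partial_{kj}$, which gives \eqref{eq:D2}. Let $h=(D_{13}-D_{23})^2=D_{13}+D_{23}-2D_{13}D_{23}$. It follows that $ch=(1-h)c$ for $c\in\{\gamma_1,\partial_{13},\partial_{23}\}$. Hence $D_{12}=\gamma_1(\partial_{13}-\partial_{23})$ commutes with $h$.

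Let $\bar D_{ij}=x_i\partial_{ij}$ be the part of $D_{ij}$ of degree zero. The operator $\bar D_{13}-\bar D_{12}=x_1\partial_{23}$ annihilates $\bar D_{13}\bar D_{23}$ on both sides, so $\bar D_{12}$ commutes with $\bar D_{13}\bar D_{23}$. Thus $[D_{12},D_{13}D_{23}]$ maps $\widetilde P_k$ into $\widetilde P_{k-2}$, and the last relation of \eqref{eq:D3} holds on $P_k$.

Finally, the orbit of $x_S$ spans $\Lambda^{|S|}$, and $(D_{ij}-1)x_S=\pm x_{S\setminus\{i,j\}}$ for $i,j\in S$.
\end{proof}

\subsection{A complete family of idempotents}

\begin{lem}\label{lem:Dthree}
Let $i,j\in[n-1]$ be distinct, and put $W=D_{ij}-D_{in}$ and $h=(D_{in}-D_{jn})^2$. Then:
\begin{enumerate}
\item $W^2=0$ and $s_{jn}W=[D_{ij},D_{jn}]$;
\item $s_{ij}(1-h)=1-D_{in}-D_{jn}$;
\item the product $D_{ab}W(1-h)$ is the same for all distinct $a,b\in\{i,j,n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Rename $(i,j,n)$ as $(1,2,3)$. The $D_{ab}$ on these indices generate a quadratic system with $B_0=K$, $Z=1$, $\Pi=0$ and $z=-1$. Here $d=1$ and $\zeta=0$, and $h$ is central in $C$ by \eqref{eq:D3}. So (1) follows from Lemma~\ref{lem:square} and \eqref{eq:comm}. Now use Lemma~\ref{lem:normal} with $c=1-h$. It gives $(w+w')(1-h)=0$, which is (2) by \eqref{eq:basic2}. It also gives $J\omega=BWB\omega=BW\omega B=0$, which is (3).
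\end{proof}

The $D_{in}$ with $i<n$ are commuting idempotents. So the elements
\[
e_S=\prod_{i\in S}D_{in}\prod_{j\in S^c}(1-D_{jn}),\qquad S\subseteq[n-1],
\]
are orthogonal idempotents with sum $1$, and $\iota(e_S)=e_{S^c}$. By Lemma~\ref{lem:Dthree}(2),
\begin{equation}\label{eq:sign}
s_{ij}e_S=e_Ss_{ij}=\begin{cases}-e_S&\text{if }i,j\in S,\\ \phantom{-}e_S&\text{if }i,j\in S^c.\end{cases}
\end{equation}
To split the $e_S$ further, put for distinct $i,j\in[n-1]$
\[
e_{ij}=D_{in}(1-D_{jn}),\qquad f_{ij}=-e_{ij}D_{ij}s_{ij}e_{ij}.
\]

\begin{lem}\label{lem:split}
The elements $f_{ij}$ and $\iota(f_{ji})$ are orthogonal idempotents with sum $e_{ij}$. Moreover $e_{ij}D_{ij}e_{ij}=e_{ij}$ and $s_{jn}f_{ij}=f_{ij}$.
\end{lem}

\begin{proof}
Write $D=D_{ij}$, $s=s_{ij}$, $e=e_{ij}$ and $e'=e_{ji}=ses$. The idempotents $e$ and $e'$ are orthogonal, and $h=e+e'$ commutes with $D$. Since $Wh=Dh-e$, we have
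\[
0=W^2h=Dh+e-De-eD.
\]
Hence $eDe=e$ and $e'De'=0$. It follows that $De'=eDe'$ and that $eDe'De=eDe-eDeDe=0$.

We have $f_{ij}=-eDe's$ and $\iota(f_{ji})=e(1-D_{ji})se=-se'De$. Their product is $eDe'De=0$. Their sum is $-e(Ds+sD)e=e(1-s)e=e$. As both lie in $e\cD e$, they are orthogonal idempotents.

Finally, multiply $s_{jn}W=[D,D_{jn}]$ on the right by $e'$. Since $D_{in}e'=0$, $D_{jn}e'=e'$ and $D_{jn}De'=D_{jn}eDe'=0$, we get $s_{jn}De'=De'$. So $s_{jn}$ fixes $f_{ij}=-De's$.
\end{proof}

If $S$ and $S^c$ are both nonempty, choose $i\in S$ and $j\in S^c$, and define
\[
f_S=e_Sf_{ij}=f_{ij}e_S=-e_SD_{ij}s_{ij}e_S.
\]
The three expressions agree because $D_{ij}$ and $s_{ij}$ commute with $D_{ln}$ for $l\neq i,j$. By \eqref{eq:sign}, conjugation by a permutation of $[n-1]$ preserving $S$ is trivial on $e_S\cD e_S$. So $f_S$ does not depend on $i$ and $j$. Put also $f_{[n-1]}=e_{[n-1]}$ and $f_\emptyset=0$. Lemma~\ref{lem:split} gives, for every $S$, a decomposition into orthogonal idempotents
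\begin{equation}\label{eq:split}
e_S=f_S+\iota(f_{S^c}).
\end{equation}

\subsection{Proof of the basis theorem}

Say that a vector $v$ of a $\cD$-module has \emph{type $S$} if $e_Sv=v$ and $s_{jn}v=v$ for all $j\in S^c$. Such a vector is fixed by the permutations of $[n]\setminus S$. By \eqref{eq:sign}, the permutations of $S$ act on it by their sign. Conjugating the operators $D_{in}$, we find that for $j\in[n]\setminus S$ and $i\neq j$,
\begin{equation}\label{eq:type}
D_{ij}v=\begin{cases}v&\text{if }i\in S,\\0&\text{if }i\notin S.\end{cases}
\end{equation}

The vector $x_S\in P_{|S|}$ has type $S$. So does $f_S\in\cD$, by Lemma~\ref{lem:split}. Moreover, for $S\neq\emptyset$, every vector $v$ of type $S$ satisfies $f_Sv=v$. This is clear if $S=[n-1]$. Otherwise it follows from $-D_{ij}s_{ij}v=(s_{ij}D_{ij}-s_{ij}+1)v=v$ for $i\in S$ and $j\in S^c$.

\begin{lem}\label{lem:span}
If $v$ has type $S$, then the $K$-module $\cD v$ is a quotient of the $K$-module $P_{|S|}$.
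\end{lem}

\begin{proof}
We use induction on $k=|S|$. If $k<2$, put $v'=0$. Otherwise choose distinct $i,j\in S$, and put $v'=(D_{ij}-1)v$ and $S'=S\setminus\{i,j\}$. We claim that $v'$ has type $S'$ and that $\theta v'=0$.

In the notation of Lemma~\ref{lem:Dthree} we have $v'=W(1-h)v$. Since $D_{ij}v'=0$, part (3) of that lemma shows that all $D_{ab}$ with $a,b\in\{i,j,n\}$ annihilate $v'$. In particular $s_{in}$ and $s_{jn}$ fix $v'$. For $l\in[n-1]\setminus\{i,j\}$, the operators $D_{ln}$ and $s_{ln}$ commute with $D_{ij}$. So $v'$ has type $S'$. Next, $D_{in}D_{jn}$ fixes $v$ and annihilates $v'$. By \eqref{eq:D3},
\[
\theta v'=\theta(D_{ij}-1)D_{in}D_{jn}v=\theta D_{in}D_{jn}v'=0.
\]
This proves the claim.

By \eqref{eq:type} and \eqref{eq:D1}, $D_{ab}v\in K\Sym_nv$ unless $a,b\in S$. In that case $(D_{ab}-1)v=\pm gv'$ for a permutation $g$ of $S$. Therefore $\cD v=K\Sym_nv+\cD v'$. The first summand is spanned by $\binom nk$ vectors. The second is a quotient of $P_{k-2}/\theta P_{k-2}$, by the claim and induction. Since $P_k\cong K^{\binom nk}\oplus P_{k-2}/\theta P_{k-2}$, we are done.
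\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Part (1) follows from \eqref{eq:split}. Let $|S|=k\geq1$. We have seen that $f_Sx_S=x_S$, so $\cD f_S\to P_k$ is onto by Lemma~\ref{lem:module}. Lemma~\ref{lem:span} gives a $K$-linear surjection $P_k\to\cD f_S$. The composite is a surjective endomorphism of a finitely generated module over a commutative ring, and so it is bijective. This proves (2). The decomposition and the basis follow.

For the count, Vandermonde's identity gives
\[
2\sum_{k=1}^{n-1}\binom{n-1}{k}\binom nk=\binom{2n}{n}-2,
\]
which is the number of summands $K$. By Pascal's rule, $\widetilde P_k$ has rank $\sum_{l\leq k}\binom{n-1}{l}$. So the total number of summands $K$ and $K/\theta K$ is
\[
2\sum_{0\leq l\leq k\leq n-1}\binom{n-1}{k}\binom{n-1}{l}-2=4^{n-1}+\binom{2n-2}{n-1}-2.
\]
The difference of these two numbers is $r_n$.
\end{proof}

\section{Comparison of the presentations and the dimension formula}\label{sec:pres}

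In this section we prove Theorems~\ref{main:pres} and~\ref{main:dim}.

\subsection{Passing to idempotent generators}

\begin{lem}\label{lem:quotient}
Let $\tau\in K$ with $1-\tau$ invertible, and substitute $a_{ij}=1-(1-\tau)D_{ij}$. Then the algebra $\FH_n(K,\tau)/(Z_{12}-1-\tau)$ is presented by \eqref{eq:D1}, \eqref{eq:D2} and
\begin{equation}\label{eq:X}
\bigl[D_{12},\,(D_{13}-D_{23})^2+(1+\tau)D_{13}D_{23}\bigr]=0.
\end{equation}
If $\tau$ is also invertible, this algebra is $\cD_n(K,1+\tau)$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:pure}. The relation $Z_{ij}=1+\tau$ becomes $D_{ij}+D_{ji}=1-s_{ij}$, and then \eqref{eq:Z} becomes $D_{ij}^2=D_{ij}$. The first two relations of \eqref{eq:McCool} become \eqref{eq:D2}. Let $X$ be the second entry of the commutator in \eqref{eq:X}. Then $a_{13}a_{23}=1-(1-\tau)X$, so the third relation becomes \eqref{eq:X}.

The elements $(D_{13}-D_{23})^2$ and $D_{13}D_{23}$ are orthogonal idempotents. Hence $X^2-X=\tau(1+\tau)D_{13}D_{23}$. For invertible $\tau$, this shows that \eqref{eq:X} is equivalent to \eqref{eq:D3} with $\theta=1+\tau$.
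\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:pres}]
Let $Z=\sigma_1\rho_1+\rho_1\sigma_1-(1-t)\rho_1$ be the central element of Theorem~\ref{thm:central}.

(1) Let $K=R[\eta]/(\eta^2-1)$. Since $Z/(1+t)$ is central with square $1$,
\[
\FH_n(R,t)\cong\FH_n(K,t)/\bigl(Z_{12}-(1+t)\eta\bigr).
\]
The automorphism of $\FH_n(K,t)$ which fixes $\sigma_i$ and sends $\rho_i$ to $\eta\rho_i$ multiplies $Z_{12}$ by $\eta$. So it turns the extra relation into $Z_{12}=1+t$, and Lemma~\ref{lem:quotient} applies.

(2) The central element $\lambda=(Z+1-t)/2$ satisfies $4(\lambda-1)(\lambda+t)=Z^2-(1+t)^2=0$. In $K$ we have $\lambda-t\lambda^{-1}=1-t$, and so
\[
\FH_n(R,t)\cong\FH_n(K,t)/\bigl(Z_{12}-\lambda-t\lambda^{-1}\bigr).
\]
Put $\tau=t\lambda^{-2}$. Both $\tau$ and $1-\tau=(1-t)\lambda^{-1}$ are invertible. The Hecke relation can be written $(\sigma_i-\lambda)(\sigma_i+t\lambda^{-1})=0$. So the generators $\lambda^{-1}\sigma_i$ and $\rho_i$ identify the right side with $\FH_n(K,\tau)/(Z_{12}-1-\tau)$, and Lemma~\ref{lem:quotient} applies again.
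\end{proof}

\subsection{Proof of the dimension formula}

\begin{proof}[Proof of Theorem~\ref{main:dim}]
Suppose first that $n\geq4$ and $t\neq0,1$. If $t\neq-1$, Theorems~\ref{main:pres}(1) and~\ref{main:basis} give the dimension $2\binom{2n}{n}-4$. If $t=-1$, the characteristic is not two, and Theorem~\ref{main:pres}(2) applies with $K=\Bbbk[\lambda]/(\lambda-1)^2$ and $\theta=2(\lambda-1)$. The dimension is then $2\binom{2n}{n}-4+r_n$, as claimed.

In the remaining cases we may assume that $\Bbbk$ is algebraically closed. If an element of an algebra takes infinitely many eigenvalues across its representations, then the algebra is infinite dimensional.

\medskip\noindent\emph{The case $n\leq3$.}
We use representations of the kind called standard extensions in \cite{BCH}. Let $\mu\in\Bbbk^\times$ with $\mu^2\neq t$. Put $\alpha=(1-t)/(\mu-t\mu^{-1})$, and choose $\beta,\gamma$ with $\beta+\gamma=-1$ and $\beta\gamma=1-\alpha^2$. Set
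\[
s_{12}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s_{13}=\begin{pmatrix}\alpha&\beta\\\gamma&-\alpha\end{pmatrix},\qquad
a_{13}=\begin{pmatrix}\mu&0\\0&t\mu^{-1}\end{pmatrix}.
\]
The first two matrices are involutions whose product has trace $-1$ and determinant $1$, so they define an action of $\Sym_3$. Define the other $a_{ij}$ by conjugation. Then $a_{13}a_{23}=a_{23}a_{13}=t$, so \eqref{eq:McCool} holds. The matrix $a_{13}s_{13}$ has trace $1-t$ and determinant $-t$, so \eqref{eq:Hecke} holds. We obtain a representation of $\FH_3$, and by restriction one of $\FH_2$, in which $a_{12}$ has the eigenvalue $\mu$.

\medskip\noindent\emph{The case $t=1$.}
Here \eqref{eq:Z} says $a_{ji}=a_{ij}^{-1}$, and \eqref{eq:McCool} then says that all $a_{ij}$ commute. So $\FH_n(\Bbbk,1)$ is the group algebra of $\bZ^{\binom n2}\rtimes\Sym_n$. This is the known description of the flat welded braid group \cite{BBD}.

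\medskip\noindent\emph{The case $t=0$ and $n\geq3$.}
Let $U=U_0\oplus U_1$, where each summand is a copy of $\Bbbk^2$ with basis $b_1,b_2$. For $\mu\in\Bbbk$, define a vector of $U_0\otimes U_1$ and a linear form on this space by
\[
v=b_1\otimes b_1+b_2\otimes b_2,\qquad\varphi=\mu\,b_1^*\otimes b_1^*+(1-\mu)\,b_2^*\otimes b_2^*.
\]
Let $\sigma\in\End(U\otimes U)$ be the idempotent $x\mapsto\varphi(x)v$ on $U_0\otimes U_1$, extended by zero on the other three summands. On $U^{\otimes n}$, let $\sigma_i$ act by $\sigma$ and $\rho_i$ by the flip, in positions $i$ and $i+1$. Then $\sigma_i\sigma_{i+1}=\sigma_{i+1}\sigma_i=0$, and \eqref{eq:LB} and \eqref{eq:Hecke} hold. On the first three factors, $v\otimes b_1\in U_0\otimes U_1\otimes U_1$ is an eigenvector of $\sigma_1\rho_2\sigma_1\rho_2$ with eigenvalue $\mu^2$.
\end{proof}

\section{Schur--Weyl duality and representations}\label{sec:SW}

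In this section $\cD=\cD_n\otimes K$. Thus $P_k=\Lambda^k$, and Lemma~\ref{lem:module} gives a representation $\pi$ on $\Lambda$ with $\pi(D_{ij})=x_i(\partial_i-\partial_j)$. Both factors anticommute with $F$, so $\pi$ takes values in $\End_F(\Lambda)$.

The vectors $x_S$ and $Fx_S$, for $S\subseteq[n-1]$, form a basis of $\Lambda$. Since $F^2=0$, evaluation on the $x_S$ is a bijection
\begin{equation}\label{eq:eval}
\End_F(\Lambda)\longrightarrow\bigoplus_{S\subseteq[n-1]}\Lambda^{|S|}.
\end{equation}

\subsection{Schur--Weyl duality for the integral form}

\begin{proof}[Proof of Theorem~\ref{main:SW}]
Let $\star$ be the linear automorphism of $\Lambda$ which sends $x_{i_1}\cdots x_{i_k}$ to $\partial_{i_1}\cdots\partial_{i_k}(x_1\cdots x_n)$. It maps $\Lambda^k$ onto $\Lambda^{n-k}$, and conjugation by $\star$ exchanges $x_i$ and $\partial_i$. So $\pi'(b)=\star\,\pi(\iota b)\,\star^{-1}$ defines a representation with values in $\End_E(\Lambda)$, and $\pi'(D_{ij})=(x_i-x_j)\partial_i$. In both $\pi$ and $\pi'$, the generators $D_{ij}$ act by $0$ on $\Lambda^0$ and by $1$ on $\Lambda^n$. Hence $(\pi,\pi')$ maps $\cD$ to the algebra $\mathcal F$ of pairs in the statement.

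Consider the map
\[
\mathrm{ev}\colon\mathcal F\to\bigoplus_{S\neq\emptyset}\bigl(\Lambda^{|S|}\oplus\Lambda^{n-|S|}\bigr),\qquad
(\phi,\phi')\mapsto\bigl(\phi(x_S),\phi'(\star x_S)\bigr)_S.
\]
The composite $\mathrm{ev}\circ(\pi,\pi')$ is the direct sum of the isomorphisms $\cD f_S\to\Lambda^{|S|}$ and $\cD\iota(f_S)\to\Lambda^{n-|S|}$ given by Theorem~\ref{thm:basis}. So it suffices to show that $\mathrm{ev}$ is injective.

Suppose $\mathrm{ev}(\phi,\phi')=0$. Then $\phi$ annihilates $Fx_{[n-1]}$, which spans $\Lambda^n$. Likewise $\phi'$ annihilates $E\star x_{[n-1]}$, which spans $\Lambda^0$. Since $\phi$ and $\phi'$ agree on these two spaces, $\phi(1)=0$ and $\phi'(\star1)=0$. Now \eqref{eq:eval}, applied to $\phi$ and to $\star^{-1}\phi'\star$, gives $\phi=\phi'=0$.
\end{proof}

\subsection{Recovering the loop Hecke algebra}

\begin{proof}[Proof of Corollary~\ref{main:LH}]
Take $K=R$. For $i=1$, the left sides of \eqref{eq:mixed} add up to $Z_{12}-1-t$, and the second of them is $(a_{12}-1)(1+s_{12})$. By Lemma~\ref{lem:quotient}, the algebra $L=\LH_n(R,t)$ is therefore presented by \eqref{eq:D1}, \eqref{eq:D2}, \eqref{eq:X} with $\tau=t$, and
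\begin{equation}\label{eq:Ds}
D_{ij}s_{ij}=-D_{ij},\qquad\text{or equivalently}\qquad D_{ji}=-s_{ij}D_{ij}.
\end{equation}

We first check that \eqref{eq:D3} holds in $L$ with $\theta=1$, without inverting $t$. Let $n\geq3$, and put $e=(1-D_{13})(1-D_{23})$ and $f=D_{13}D_{23}$. We must show that $D_{12}$ commutes with $e$ and $f$. By \eqref{eq:Ds}, $D_{31}e=D_{32}e=0$. So $\Sym_3$ fixes $e$ on the left, and $D_{12}e=0$. Also $fs_{23}=-f$, so $fD_{12}=fs_{23}D_{13}s_{23}=f$. Relation \eqref{eq:X} says that $D_{12}$ commutes with $1-e+tf$, and it now reads
\[
-eD_{12}=t(D_{12}f-f).
\]
This gives $eD_{12}=eD_{12}f$ and $(1+t)eD_{12}f=0$. Hence $eD_{12}=0$. Next, $D_{23}D_{12}=-s_{23}D_{32}D_{12}=-fs_{23}=f$, so expanding $eD_{12}=0$ gives $D_{13}D_{12}=D_{12}$. Relabelling, $D_{12}D_{13}=D_{13}$, and so $D_{12}f=f$, as required.

Thus $L$ is the quotient of $\cD$ by \eqref{eq:Ds}. This relation holds in $\pi$, because $\partial_{ij}s_{ij}=\partial_{ij}(1-(x_i-x_j)\partial_{ij})=-\partial_{ij}$. So $\pi$ factors through $L$, and it is the Burau--Rittenberg representation.

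In $L$ we have $f_{ij}=e_{ij}D_{ij}e_{ij}=e_{ij}$, so $e_S=f_S$ for $S\neq\emptyset$. Also $D_{nj}e_\emptyset=-s_{jn}D_{jn}e_\emptyset=0$, so $s_{jn}e_\emptyset=e_\emptyset$. Hence $e_S\in L$ has type $S$ for every $S$. By Lemma~\ref{lem:span}, $Le_S$ is spanned by $\binom{n}{|S|}$ elements. So the surjection $Le_S\to\Lambda^{|S|}$, $b\mapsto bx_S$, is bijective. Summing over $S$ and using \eqref{eq:eval}, we find that $L\to\End_F(\Lambda)$ is an isomorphism. The rank is $\sum_k\binom{n-1}{k}\binom nk=\frac12\binom{2n}{n}$.
\end{proof}

\subsection{A description of the module category}

Number the modules $P_1,\dots,P_{n-1},P_1^\iota,\dots,P_{n-1}^\iota$, in this order, as $Q_a$ with $a\in\bZ/(2n-2)$.

\begin{thm}\label{thm:Morita}
Let $n\geq3$. The functor $M\mapsto(\Hom_\cD(Q_a,M))_a$ is an equivalence from $\cD$-modules to $\bZ/(2n-2)$-graded chain complexes of $K$-modules.
\end{thm}

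\begin{proof}
By Theorem~\ref{thm:basis}, $\bigoplus_aQ_a$ is a projective generator. For $|S|=k\geq1$ we have $\Hom_\cD(P_k,M)=f_SM$ and $\Hom_\cD(P_k^\iota,M)=\iota(f_S)M$.

The basis vectors $x_S$ and $Fx_S$ of $\Lambda$ have type $S$, so they form a basis of $e_S\Lambda$. For $S\neq\emptyset$ they are fixed by $f_S$, and then $\iota(f_{S^c})\Lambda=0$ by \eqref{eq:split}. The remaining idempotent is $\iota(f_{[n-1]})=e_\emptyset$, whose image is spanned by $1$ and $F(1)$. So for $1\leq k,l\leq n-1$,
\[
\Hom_\cD(P_k,P_l)\cong\begin{cases}K&\text{if }l\in\{k,k+1\},\\0&\text{otherwise},\end{cases}\qquad
\Hom_\cD(P_k^\iota,P_l)\cong\begin{cases}K&\text{if }(k,l)=(n-1,1),\\0&\text{otherwise}.\end{cases}
\]
Twisting by $\iota$ gives the other spaces. Thus $\End_\cD(Q_a)=K$, the module $\Hom_\cD(Q_a,Q_{a+1})$ is free of rank one, and all other homomorphisms between the $Q_a$ vanish. In particular, each composite $Q_a\to Q_{a+1}\to Q_{a+2}$ is zero. The statement is now Morita's theorem.
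\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rep}]
Take $K=\Bbbk$. By Theorem~\ref{main:pres}(1), $\FH_n(\Bbbk,t)\cong\cD\times\cD$. The two factors correspond to $\eta=\pm1$ and are exchanged by $\rho_i\mapsto-\rho_i$. On the factor $\eta=1$, the involution $\iota$ sends $a_{ij}$ to $ta_{ij}^{-1}$ and $s_{ij}$ to $-s_{ij}$. It is therefore the product of the two involutions of Section~\ref{subsec:introSW}.

A periodic complex of vector spaces is a direct sum of complexes $\Bbbk\xrightarrow{1}\Bbbk$ and of one-term complexes $\Bbbk$. Under Theorem~\ref{thm:Morita}, the former correspond to the projective modules $Q_a$. The latter are the simple objects, and they correspond to the cokernels of the maps $Q_{a-1}\to Q_a$. By the proof of that theorem, the cokernel for $Q_a=P_k=\bigwedge^kV$ is $\Lambda^k/F\Lambda^{k-1}=\bigwedge^k\overline V$. The other indecomposable modules of the two factors are the twists of these. Each factor has $4(n-1)$ pairwise non-isomorphic indecomposable modules, which completes the proof.
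\end{proof}

\end{document}
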